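\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hmargin=3cm,vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\mt}{\mathcal{T}}
\newcommand{\mm}{\mathcal{M}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\title{A short proof of the classification of the reducts of the Henson digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Henson digraph is the generic countable digraph omitting a given non-empty set of finite tournaments. Agarwal and Kompatscher determined the closed supergroups of its automorphism group, or equivalently its reducts. We give a short proof of their theorem which assumes only Fra\"iss\'e's theorem and the finite Ramsey theorem. One argument shows that every such group, other than the full symmetric group, preserves either the skew adjacency matrix of the digraph or the Seidel matrix of its underlying graph, up to sign and switching.

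The same argument reproves Thomas's classification of the reducts of the random graph and the Henson graphs. We also include the application to maximal-closed subgroups of $\Sym(\mathbb N)$.
\end{abstract}

Thomas \cite{tho91} classified the reducts of the random graph and the Henson graphs, and conjectured that a countable homogeneous structure in a finite relational language always has finitely many reducts. After Agarwal's work on the generic digraph \cite{aga16}, Agarwal and Kompatscher \cite{ak18} classified the reducts of all Henson digraphs. They deduced that $\Sym(\mathbb N)$ has $2^{\aleph_0}$ pairwise non-isomorphic maximal-closed subgroups, answering a question of Macpherson. The purpose of this article is to simplify the proof of their classification.

The only earlier proof we know is the one in \cite{ak18}, which also forms Chapter 4 of \cite{thesis}; our comparisons refer to the arXiv version. It expands the digraph by an order and constants, and obtains canonical functions from the Ne\v{s}et\v{r}il--R\"odl theorem \cite{nr83} and \cite{bpt13}. Their behaviours are then examined case by case: on one orbit, between separated orbits, between interdense orbits, and at the constants. It also uses criteria for recognising the groups, adapted from \cite{aga16}, and the Lachlan--Woodrow classification of homogeneous graphs \cite{lw80}. The full list of reducts then comes from Thomas's theorem.

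Two changes shorten this. First, we decide at the outset whether the group can see the directions of edges, and encode pairs of vertices by a matrix chosen accordingly. Every behaviour is then a permutation of the possible entries, and in fact multiplication by a sign. This one observation, Lemma \ref{rules}, replaces the enumeration of behaviours. Second, we use regularity only on the non-neighbours of a finite set, together with at most one constant, and reach the remaining vertices by adding them one at a time. So no ordered expansion and no analysis of pairs of orbits is needed. The outcome is a formula for all elements of the group, from which the classification can be read off without \cite{aga16}, \cite{lw80} or \cite{tho91}. The Ramsey statement we need concerns only pairs, and we prove it in full.

Several ingredients are inherited. The use of Ramsey theory to make a permutation regular goes back to Thomas \cite{tho91}, and passing to a regular limit is the method of Bodirsky and Pinsker \cite{bp14}. From \cite{ak18} we take the use of vertices with no edges to a given finite set, of changing one edge at a time, and of a smallest forbidden tournament. The proof of the Ramsey statement is the partite construction of Ne\v{s}et\v{r}il and R\"odl \cite{nr81}.

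Section 1 contains the preliminaries. Section 2.1 states the classification, Section 2.2 attaches a matrix and a group of signs to each reduct, Section 2.3 proves the formula, and Section 2.4 deduces the classification. Section 3 treats maximal-closed subgroups.

\section{Preliminaries}
\subsection{Notational Conventions}
Tuples are finite and have distinct entries. Substructures and embeddings are always induced. A \emph{matrix} on a set is a function on its ordered pairs of distinct elements. For a matrix $\mu$ and an injection $f$ we put $\mu^f(x,y)=\mu(f(x),f(y))$. Matrices are multiplied entry by entry. Two matrices agree \emph{on $X$} if they agree on all pairs from $X$. The matrices on a countable set with entries in a fixed finite set form a compact metrisable space under pointwise convergence.

\subsection{Henson Digraphs}
A \emph{digraph} is a set with an irreflexive antisymmetric relation $E$. Its \emph{underlying graph} has the edge relation $\bar E(x,y)\Leftrightarrow E(x,y)\vee E(y,x)$, and the word `neighbour' refers to this graph. A \emph{tournament} is a digraph whose underlying graph is complete. The \emph{skew adjacency matrix} $t$ of a digraph has $t(x,y)=1$ if $E(x,y)$, $t(x,y)=-1$ if $E(y,x)$, and $t(x,y)=0$ otherwise. A tuple $\bar b$ is a \emph{copy} of $\bar a$ if $t(b_i,b_j)=t(a_i,a_j)$ for all $i\ne j$. The two tuples \emph{have the same graph} if this holds for $|t|$.

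Let $\mt$ be a non-empty set of finite tournaments, each with at least three vertices. A digraph is \emph{$\mt$-free} if no member of $\mt$ embeds in it. Deleting an edge preserves this property. So does \emph{free amalgamation}, that is, gluing two digraphs along a common substructure without adding edges. By Fra\"iss\'e's theorem (see \cite{hod97}) there is, up to isomorphism, exactly one countable $\mt$-free digraph $(D,E)$ with the \emph{extension property}: whenever $A\subseteq B$ are finite and $\mt$-free, every embedding of $A$ into $D$ extends to $B$. This is the \emph{Henson digraph} of $\mt$. It is \emph{homogeneous}: a tuple can be moved to any of its copies by an automorphism. The \emph{random graph} and the \emph{Henson graphs} are defined in the same way from the class of all finite graphs and the classes of finite $K_n$-free graphs, $n\geq3$.

For finite $F\subset D$, let $Z_F$ be the set of vertices outside $F$ with no neighbour in $F$.

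\begin{lem}\label{copies}
If $Z_F\subseteq X\subseteq D\setminus F$, then $X\cong D$. In particular, every cofinite subset of $D$ is isomorphic to $D$.
\end{lem}

\begin{proof}
Let $A\subset X$ be finite and let $B$ be a finite $\mt$-free extension of $A$. Amalgamate $B$ freely with $A\cup F$ over $A$, and embed the result in $D$ fixing $A\cup F$. Then $B\setminus A$ lands in $Z_F$. So $X$ has the extension property.
\end{proof}

\subsection{Reducts}
A \emph{reduct} of $(D,E)$ is a structure on $D$ whose relations are definable in $(D,E)$ without parameters. As $(D,E)$ is $\aleph_0$-categorical, its reducts up to interdefinability correspond to the closed groups between $\Aut(D,E)$ and $\Sym(D)$; see \cite{hod97}. We work only with the groups. Recall that $G$ is \emph{closed} if it contains every permutation that agrees on each finite set with some element of $G$. It is \emph{maximal-closed} if it is maximal among the proper closed subgroups of $\Sym(D)$.

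\subsection{Canonical Colourings}
The next lemma is a special case of the Ne\v{s}et\v{r}il--R\"odl theorem. To keep the article self-contained we give the classical proof, following \cite{nr81}. Part (ii) is obtained by a standard device for adding a constant; compare \cite{bod15}.

\begin{lem}\label{ramsey}
Let $\chi$ be a matrix on $D$ with entries in a finite set $Q$.
\begin{enumerate}[(i)]
\item There is $\pi:\{0,\pm1\}\to Q$ such that every tuple has a copy $\bar b$ with $\chi(b_i,b_j)=\pi(t(b_i,b_j))$ for all $i<j$.
\item For each $c\in D$ there is $\pi:\{0,\pm1\}\to Q$ such that every tuple has a copy $\bar b$ with $b_1=c$ and $\chi(b_1,b_j)=\pi(t(b_1,b_j))$ for all $j>1$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider finite $\mt$-free digraphs $P$ partitioned into non-empty edgeless parts $P_1,\dots,P_r$, where $r\geq 2$, and embeddings that respect the parts. Call a matrix \emph{canonical} on $P_i\times P_j$ if its entries there depend only on $t$.

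\textbf{Claim.} For each such $P$ there is such a $P^*$ with the following property: for every $Q$-valued matrix on $P^*$ there is a copy of $P$ in which it is canonical on $P_i\times P_j$ for all $i<j$.

First let $r=2$, $p=|P_1|$ and $\ell=p|Q|^3$. Take $P_1^*=\{1,\dots,N\}$ with $N$ large, and let $P_2^*$ be the set of its $3\ell$-element subsets. Split each $S\in P_2^*$ into $\ell$ consecutive triples. Put $t(x,S)=-1,0,1$ according as $x\in S$ is first, second or third in its triple, and $t(x,S)=0$ if $x\notin S$. Given a matrix, Ramsey's theorem provides a large $H\subseteq P_1^*$ such that, for $x\in S\subseteq H$, the entry at $(x,S)$ depends only on the position of $x$ in $S$. Each of the $\ell$ triples of positions thus defines a map $\{0,\pm1\}\to Q$. Select $p$ triples which define the same map. Identify $P_1$ with elements $x_1<\dots<x_p$ of $H$, leaving at least $3\ell|P_2|$ elements of $H$ in each of the $p+1$ gaps. For each $y\in P_2$, use fresh elements of the gaps to complete $\{x_1,\dots,x_p\}$ to a set $S_y\in P_2^*$ in which each $x_i$ lies in the $i$th selected triple, at the position prescribed by $t(x_i,y)$. The $x_i$ and the $S_y$ form the required copy.

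For general $r$, fix $i<j$ and apply the case $r=2$ to $B=P_i\cup P_j$. Along each embedding $B\to B^*$ attach a new copy of $P$ by free amalgamation. The result is $\mt$-free and has $r$ edgeless parts, and every matrix on it is canonical on $P_i\times P_j$ in some copy of $P$. Iterate this construction, once for each pair $i<j$. Since being canonical passes to subsets, the claim follows.

(i) Let $\bar a$ have length $n$ and let $r$ be large. Form $P$ as a disjoint union of copies of $\bar a$, one for each sequence $i_1<\dots<i_n$ in $\{1,\dots,r\}$, with its vertices in the parts $i_1,\dots,i_n$ in that order. Embedding $P^*$ in $D$, we find a copy of $P$ and maps $\pi_{ij}:\{0,\pm1\}\to Q$ with $\chi=\pi_{ij}\circ t$ on $P_i\times P_j$ for $i<j$. By Ramsey's theorem the $\pi_{ij}$ coincide on some $n$ indices, which gives $\bar b$ and $\pi$. One of the finitely many maps $\pi$ works for all $\bar a$: otherwise, concatenate disjoint copies of one counterexample for each $\pi$.

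(ii) For each $x\in D$ choose an automorphism $h_x$ with $h_x(x)=c$. Apply (i) to the matrix $(x,y)\mapsto\chi(c,h_x(y))$, and replace the resulting $\bar b$ by $h_{b_1}(\bar b)$.
\end{proof}

\section{Classification of the Reducts}
Throughout this section $(D,E)$ is the Henson digraph of $\mt$.

\subsection{Statement of Main Result}
For $C\subset D$ with $|C|\le1$, let $\sigma_C(x,y)$ be $-1$ if $C\subseteq\{x,y\}$, and $1$ otherwise. Thus multiplication by $\sigma_\emptyset$ negates a whole matrix, and multiplication by $\sigma_{\{c\}}$ negates the row and column of $c$.

\begin{Def}
We write $-$ for a permutation $h$ of $D$ with $t^h=\sigma_\emptyset t$, and $sw$ for one with $t^h=\sigma_{\{c\}}t$ for some vertex $c$, when such permutations exist. So $-$ reverses all edges, and $sw$ reverses the edges at $c$. We write $\langle S\rangle$ for the closed group generated by $S$ and $\Aut(D,E)$.
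\end{Def}

Different choices of $-$, or of $sw$, differ by composition with automorphisms, so they generate the same groups. Groups whose generators do not exist are to be omitted from the lists below.

\begin{thm}[Agarwal and Kompatscher \cite{ak18}]\label{main}
Every closed group $G$ with $\Aut(D,E)\le G\le\Sym(D)$ satisfies (i) and (ii), and the underlying graph satisfies (iii).
\begin{enumerate}[(i)]
\item $G\le\Aut(D,\bar E)$ or $G\ge\Aut(D,\bar E)$.
\item If $G<\Aut(D,\bar E)$, then $G$ is one of $\Aut(D,E)$, $\langle-\rangle$, $\langle sw\rangle$, $\langle-,sw\rangle$.
\item If $(D,\bar E)$ is homogeneous, it is the random graph or a Henson graph. Otherwise $\Aut(D,\bar E)$ is the largest of the groups listed in (ii), and it is maximal-closed in $\Sym(D)$.
\end{enumerate}
\end{thm}

The proof also determines the groups above $\Aut(D,\bar E)$. Let $-_\Gamma$ and $sw_\Gamma$ denote permutations which exchange edges and non-edges of $(D,\bar E)$ on all pairs, and on exactly the pairs containing one given vertex, respectively.

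\begin{cor}[Thomas \cite{tho91}]\label{upper}
If $G$ is closed and $\Aut(D,\bar E)<G<\Sym(D)$, then $(D,\bar E)$ is the random graph, and $G$ is generated as a closed group by $\Aut(D,\bar E)$ and one or both of $-_\Gamma$ and $sw_\Gamma$.
\end{cor}

\subsection{Understanding the reducts}
Fix a closed group $G$ with $\Aut(D,E)\le G\neq\Sym(D)$. Write $\bar a\sim\bar b$ if the two tuples lie in the same $G$-orbit.

\begin{Def}
The group $G$ is \emph{undirected} if $\bar a\sim\bar b$ whenever $\bar a$ and $\bar b$ have the same graph, and \emph{directed} otherwise. For $\alpha\in\{0,\pm1\}$ put
\[
q(\alpha)=\begin{cases}\alpha&\text{if $G$ is directed,}\\ 1-2|\alpha|&\text{if $G$ is undirected.}\end{cases}
\]
Let $Q$ be the range of $q$, and let $m=q\circ t$.
\end{Def}

In the undirected case $m$ is the \emph{Seidel matrix} of $(D,\bar E)$, with $-1$ on edges and $1$ on non-edges. In both cases,
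\begin{equation}\label{same}
m(a_i,a_j)=m(b_i,b_j)\text{ for all }i<j\quad\Longrightarrow\quad\bar a\sim\bar b.
\end{equation}

We consider three ways of altering a tuple: on all pairs, on the pairs at one vertex, and on one pair. For $k\in\{0,1,2\}$, call a pair of indices $i<j$ a \emph{$k$-pair} if $\{1,\dots,k\}\subseteq\{i,j\}$. Every pair is a $0$-pair, and $(1,2)$ is a $k$-pair for every $k$.

\begin{Def}
A map $\pi:\{0,\pm1\}\to Q$ is a \emph{$k$-rule} if for every tuple $\bar a$ there is $\bar b\sim\bar a$ such that, for $i<j$,
\[
m(b_i,b_j)=\begin{cases}\pi(t(a_i,a_j))&\text{if $(i,j)$ is a $k$-pair,}\\ m(a_i,a_j)&\text{otherwise.}\end{cases}
\]
Passing from $\bar a$ to $\bar b$ is called \emph{applying} the rule.
\end{Def}

\begin{lem}\label{rules}
Every $k$-rule $\pi$ equals $q$ or $-q$.
\end{lem}

\begin{proof}
Suppose that $\pi(\alpha)=\pi(0)$ for some $\alpha\ne0$. Given a tuple $\bar a$ containing an edge, index it so that $t(a_1,a_2)=\alpha$, and let $\bar a'$ realise the digraph obtained by deleting this edge. Applying the rule to both tuples and using \eqref{same} gives $\bar a\sim\bar a'$. By induction on the number of edges, every tuple is in the orbit of an edgeless one. So $G$ is $n$-transitive for all $n$ and, being closed, equals $\Sym(D)$. This contradiction shows that $\pi(1)\neq\pi(0)\neq\pi(-1)$. If $G$ is undirected, then $Q=\{\pm1\}$ and we are done.

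Let $G$ be directed, and suppose that $\pi(1)=\pi(-1)$. If two tuples have the same graph but disagree on the direction of some edge, index them so that this edge is at $(1,2)$, and apply the rule to both. The new tuples agree on all $k$-pairs and are unchanged elsewhere, so they have the same graph and fewer disagreements. By induction the original tuples lie in one orbit. Thus $G$ is undirected, a contradiction.

Hence $\pi$ is a permutation of $\{0,\pm1\}$. Its inverse is one of its powers, and so is also a $k$-rule. Suppose that $\pi(\alpha)=0$ with $\alpha\ne0$. Take $T\in\mt$ of least size, enumerate it so that its entry at $(1,2)$ is $\alpha$, and apply $\pi$ to its entries at all $k$-pairs. The resulting digraph has $|T|$ vertices and is not a tournament, so it embeds in $D$. Applying the rule $\pi^{-1}$ now produces $T$ inside $D$, which is impossible. So $\pi(0)=0$, and $\pi=\pm q$.
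\end{proof}

\begin{Def}
\begin{enumerate}[(i)]
\item $G$ \emph{negates} if $-q$ is a $0$-rule, and $G$ \emph{switches} if $-q$ is a $1$-rule.
\item $K$ is the group of matrices
\[
\sigma(x,y)=\varepsilon\, s(x)s(y),\qquad \varepsilon\in\{\pm1\},\quad s:D\to\{\pm1\},
\]
where we require $\varepsilon=1$ unless $G$ negates, and $s\equiv1$ unless $G$ switches.
\item A matrix on $D$ is \emph{standard on $X$} if it agrees on $X$ with $\sigma m$ for some $\sigma\in K$. It is \emph{standard} if it is standard on $D$.
\item A matrix on $D$ is an \emph{image} if on each finite set it agrees with $m^g$ for some $g\in G$.
\end{enumerate}
\end{Def}

Images are skew-symmetric if $G$ is directed, and symmetric otherwise.

\begin{lem}\label{basic}
\begin{enumerate}[(i)]
\item A matrix which is standard on every finite subset of $X$ is standard on $X$.
\item Limits of images are images. If $\mu$ is an image, then so is $\mu^e$ for every embedding $e:D\to D$.
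\item If $\mu$ is an image and $\sigma\in K$, then $\sigma\mu$ is an image.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) holds because $K$ is compact. Part (ii) holds because being an image is tested on finite sets, where $e$ agrees with an automorphism. For (iii), let $\mu=m^g$ on a tuple $\bar a$. Starting from $g(\bar a)$, apply the $1$-rule $-q$ once for each $i$ with $s(a_i)=-1$, treating $i$ as the first index. Then apply the $0$-rule $-q$ if $\varepsilon=-1$. The result is a tuple $\bar b\sim\bar a$ with $m(b_i,b_j)=(\sigma\mu)(a_i,a_j)$ for all $i\ne j$.
\end{proof}

\subsection{Analysis of Images}
We show that every image is standard. The first task is to make an image equal to $m$ on $Z_F$ without losing its values on $F$. When $C=\emptyset$, the conditions on pairs not containing $C$ in the next lemma are vacuous.

\begin{lem}\label{normalise}
Let $C,F\subset D$ be disjoint and finite, with $|C|\le1$. Let $\mu$ be an image which equals $m$ on all pairs not containing $C$. Then there are $\sigma\in K$ and an image $\nu$ such that
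\begin{enumerate}[(i)]
\item $\nu=\sigma\mu$ on $F\cup C$;
\item $\nu=m$ on $Z_F\cup C$, and on all pairs not containing $C$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $Z=Z_F\cup C$ is isomorphic to $D$ by Lemma \ref{copies}. Apply Lemma \ref{ramsey} to $\mu$ inside $Z$, using part (i) if $C=\emptyset$ and part (ii) if $C=\{c\}$. As $\mu$ is an image and equals $m$ on the pairs not containing $C$, the resulting map $\pi$ is a $|C|$-rule. By Lemma \ref{rules}, $\pi=\pm q$. Put $\sigma=1$ if $\pi=q$, and $\sigma=\sigma_C$ if $\pi=-q$. In either case $\sigma\in K$.

Enumerate $Z$, beginning with $C$, and let $\bar z_n$ consist of the first $n$ vertices. By the choice of $\pi$, the tuple $\bar z_n$ has a copy $\bar b_n$ in $Z$, also beginning with $C$, on which $\sigma\mu=m$. There are no edges between $F$ and $Z\setminus C$, so by homogeneity some automorphism $h_n$ fixes $F\cup C$ pointwise and sends $\bar z_n$ to $\bar b_n$. The image $(\sigma\mu)^{h_n}$ equals $\sigma\mu$ on $F\cup C$, and equals $m$ on $\bar z_n$ and on the pairs not containing $C$. Take for $\nu$ the limit of a convergent subsequence.
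\end{proof}

\begin{prop}\label{formula}
Every image is standard, and
\[
G=\{h\in\Sym(D): m^h=\sigma m\text{ for some }\sigma\in K\}.
\]
In particular, $G$ is determined by whether it is directed, whether it negates, and whether it switches.
\end{prop}

\begin{proof}
We proceed in three steps. Once a step is proved, it can be used inside any subset $X\cong D$, by passing from $\mu$ to $\mu^e$ for an isomorphism $e:D\to X$. The subsets used in this way will all be isomorphic to $D$ by Lemma \ref{copies}.

\medskip
\textbf{Step 1.} \emph{An image $\mu$ which equals $m$ except possibly on one pair $\{c,d\}$ equals $m$.}

Let $\pi$ send $t(c,d)$ to $\mu(c,d)$ and agree with $q$ elsewhere. Then $\pi$ is a $2$-rule. Indeed, if $t(a_1,a_2)=t(c,d)$, move $\bar a$ to a copy beginning with $c,d$, and apply some $g\in G$ with $m^g=\mu$ on this copy. Otherwise leave $\bar a$ as it is. Now $\pi$ differs from $q$ in at most one place, whereas $-q$ differs from $q$ in at least two. So $\pi=q$ by Lemma \ref{rules}.

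\medskip
\textbf{Step 2.} \emph{An image $\mu$ which equals $m$ on $D\setminus\{c\}$ is standard.}

Let $F\subset D\setminus\{c\}$ be finite, and take $\sigma$ and $\nu$ from Lemma \ref{normalise} with $C=\{c\}$. For each $y\notin F\cup\{c\}$, Step 1 inside $Z_F\cup\{c,y\}$ gives $\nu(c,y)=m(c,y)$. Hence $\nu=m$ on $D\setminus F$. For each $y\in F$, Step 1 inside $(D\setminus F)\cup\{y\}$ now gives $\nu(c,y)=m(c,y)$. So $\nu=m$, and $\mu=\sigma m$ on $F\cup\{c\}$. As $F$ was arbitrary, $\mu$ is standard by Lemma \ref{basic}(i).

\medskip
\textbf{Step 3.} \emph{Every image $\mu$ is standard.}

If an image is standard on $X$, and $X\cup\{y\}\cong D$, then it is standard on $X\cup\{y\}$: multiply it by an element of $K$ so that it equals $m$ on $X$, and use Step 2 inside $X\cup\{y\}$.

Let $F\subset D$ be finite, and take $\nu$ from Lemma \ref{normalise} with $C=\emptyset$. It is standard on $Z_F$. Adding the other vertices of $D\setminus F$ one at a time, and using Lemma \ref{basic}(i), we see that it is standard on $D\setminus F$. Adding the vertices of $F$ one at a time, we see that it is standard on $D$. Therefore $\mu$ is standard on $F$. As $F$ was arbitrary, $\mu$ is standard.

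\medskip
In particular $m^g$ is standard for every $g\in G$. Conversely, let $h\in\Sym(D)$ and let $m^h$ be standard. Then $m^h$ is an image by Lemma \ref{basic}(iii), so \eqref{same} gives $h(\bar a)\sim\bar a$ for every tuple $\bar a$. Since $G$ is closed, $h\in G$.
\end{proof}

\subsection{Proof of main result}
It remains to translate Proposition \ref{formula} into the terms of Theorem \ref{main}. In the next two lemmas we still assume that $G\ne\Sym(D)$.

\begin{lem}\label{graph}
If $G$ is undirected, then $(D,\bar E)$ is the random graph or a Henson graph.
\end{lem}

\begin{proof}
Suppose that $\bar a$ and $\bar b$ have the same graph, and that the entries of $\bar a$ have a common neighbour $x$. We claim that the entries of $\bar b$ have one too. We may assume that the length is at least two. Choose a copy $\bar a'$ of $\bar a$ in $Z_{\bar a\cup\{x\}}$, and a copy $\bar b'$ of $\bar b$ in $Z_{\bar b}$. The concatenations $\bar a\bar a'$ and $\bar b\bar b'$ have the same graph, so some $g\in G$ maps the first to the second. By Proposition \ref{formula} we can write $m^g(y,z)=\varepsilon s(y)s(z)m(y,z)$. For distinct $y,z$ in $\bar a\bar a'$ we have $\varepsilon s(y)s(z)=1$. As this tuple has at least three entries, $s$ is constant on it. So $g$ either preserves all edges and non-edges between $x$ and $\bar a\bar a'$, or exchanges them all. Thus $g(x)$ is a common neighbour of $\bar b$ or of its copy $\bar b'$, and the claim follows by homogeneity of $(D,E)$.

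By Lemma \ref{copies} applied to $Z_F\cup\bar b$, the common neighbour of $\bar b$ can be chosen in $Z_F$, for any finite $F$ disjoint from $\bar b$. We have therefore shown the following for every finite graph $B$ and vertex $v\in B$.
\begin{quote}
If the subgraph formed by $v$ and its neighbours embeds in $(D,\bar E)$, then every embedding of $B\setminus\{v\}$ into $(D,\bar E)$ extends to $B$.
\end{quote}
It follows that a minimal finite graph not embedding in $(D,\bar E)$ is complete. So the finite graphs that embed are either all finite graphs, or all finite $K_n$-free graphs for some $n\ge3$. The displayed statement also gives the extension property for this class.
\end{proof}

\begin{lem}\label{generators}
If $G$ is directed, it is one of $\Aut(D,E)$, $\langle-\rangle$, $\langle sw\rangle$, $\langle-,sw\rangle$. If $G$ is undirected, it is generated as a closed group by $\Aut(D,\bar E)$ and a subset of $\{-_\Gamma,sw_\Gamma\}$.
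\end{lem}

\begin{proof}
Let $\mm$ be the structure with matrix $m$, namely $(D,E)$ if $G$ is directed and $(D,\bar E)$ otherwise. It is homogeneous, by Lemma \ref{graph} in the second case.

Suppose that $G$ negates and $C=\emptyset$, or that $G$ switches and $C=\{c\}$. Multiplication by $\sigma_C$ is then an involution on the finite structures that contain $C$ and embed in $\mm$. Let $\mm'$ be the structure on $D$ with matrix $\sigma_Cm$. Its finite substructures embed in $\mm$. Moreover, let $A\supseteq C$ be one of them, and let $B\supseteq A$ be a finite structure that embeds in $\mm$. By homogeneity, $\sigma_CB$ has an embedding into $\mm$ fixing the vertices of $A$, and the same map embeds $B$ into $\mm'$. A back-and-forth construction starting from the identity on $C$ therefore gives an isomorphism $h:\mm'\to\mm$. Thus $m^h=\sigma_Cm$, and $h$ is $-$, $sw$, $-_\Gamma$ or $sw_\Gamma$, as appropriate.

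Let $H$ be the closed group generated by $\Aut(\mm)$ and the permutations so obtained. By Proposition \ref{formula}, $H\le G$. So if $H$ is undirected, negates or switches, then the same is true of $G$. The converses hold by the choice of the generators and the homogeneity of $\mm$. Proposition \ref{formula}, applied to both groups, gives $H=G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{upper}]
By Lemma \ref{generators}, a directed group is one of those listed in (ii), all of which lie in $\Aut(D,\bar E)$. An undirected group contains $\Aut(D,\bar E)$, and so does $\Sym(D)$. This proves (i) and (ii).

For (iii), note that $\Aut(D,\bar E)$ is a proper closed subgroup of $\Sym(D)$, since $D$ has both edges and non-edges. If $(D,\bar E)$ is homogeneous, this group is undirected, and Lemma \ref{graph} applies. Otherwise, Lemma \ref{graph} shows that every closed supergroup of $\Aut(D,E)$ other than $\Sym(D)$ is directed. So all of them are listed in (ii) and lie in $\Aut(D,\bar E)$, which is itself one of them. Hence $\Aut(D,\bar E)$ is the largest group in the list and is maximal-closed.

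Finally, a group as in the corollary is undirected, so Lemma \ref{generators} gives its generators, and at least one of $-_\Gamma$ and $sw_\Gamma$ exists. The first turns edgeless sets into cliques. The second turns a clique together with an isolated vertex into a larger clique. So $(D,\bar E)$ has cliques of every finite size, and by Lemma \ref{graph} it is the random graph.
\end{proof}

\section{\texorpdfstring{$2^{\aleph_0}$ pairwise non-isomorphic maximal-closed subgroups of $\Sym(\mathbb N)$}{Continuum many pairwise non-isomorphic maximal-closed subgroups of Sym(N)}}
For completeness we derive the application in \cite{ak18}, using a minor variant of the construction given there. It relies on the same two published results, neither of which was used above.

\begin{fact}[Henson \cite{hen72}]\label{antichain}
There is an infinite set $\mathcal I$ of finite tournaments none of which embeds in another.
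\end{fact}

\begin{fact}[Rubin \cite{rub94}]\label{rubin}
If two Henson digraphs have automorphism groups which are isomorphic as abstract groups, then some bijection between their vertex sets conjugates one group onto the other.
\end{fact}

Choose $S\in\mathcal I$. Form a tournament $T$ from three blocks, namely a vertex $w$, the tournament $S$ and a directed $3$-cycle, directing all edges from earlier blocks to later ones. Then $w$ is a source of $T$, and $T$ has no sink. Remove from $\mathcal I$ the finitely many members with at most $|T|+1$ vertices. No remaining member contains $S$, so none contains $T$.

For $A\subsetneq\mathcal I$, let $D_A$ be the Henson digraph on $\mathbb N$ which forbids the members of $A$ and all tournaments on $|T|+1$ vertices containing $T$. A member of $\mathcal I$ embeds in $D_A$ if and only if it is not in $A$. So the $D_A$ are pairwise non-isomorphic.

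\begin{thm}[Agarwal and Kompatscher \cite{ak18}]
The $2^{\aleph_0}$ groups $\Aut(D_A)$, for $A\subsetneq\mathcal I$, are maximal-closed in $\Sym(\mathbb N)$, and no two are isomorphic as abstract groups.
\end{thm}

\begin{proof}
A copy of $T$ in $D_A$ is a clique with no common neighbour. Any $|T|$ vertices in a copy of a member of $\mathcal I\setminus A$ form a clique which has one. So the underlying graph is not homogeneous.

Let $T^+$ be $T$ with a new source $v$; this tournament is forbidden. Obtain $T'$ from it either by reversing all edges, or by reversing the edges at $v$ and then those at $w$. In both cases, all edges between $\{v,w\}$ and the other vertices of $T'$ point into $\{v,w\}$. Deleting any vertex of $T'$ therefore leaves a tournament with a sink. So $T'$ omits $T$, and embeds in $D_A$. If $-$ or $sw$ existed, we could undo the corresponding operation and embed $T^+$. Hence neither exists, and $\Aut(D_A)$ is maximal-closed by Theorem \ref{main}(iii).

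Suppose that $\Aut(D_A)\cong\Aut(D_B)$. The bijection from Fact \ref{rubin} matches up the orbits on ordered pairs of distinct vertices. There are three such orbits, and the non-edges form the only symmetric one. So the bijection preserves all edges or reverses all edges. It cannot reverse them, because the reverse of $T^+$ embeds in $D_A$ while $T^+$ does not embed in $D_B$. Thus $D_A\cong D_B$, and $A=B$.
\end{proof}

\end{document}
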